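\documentclass{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{An Elementary Proof of the Lower Bound 0.38273 for the Union-closed Sets Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using conditionally i.i.d.\ couplings, Liu proved that the union-closed sets conjecture holds with a constant strictly larger than $0.3823455\ldots$, the limit of an earlier approach of Sawin. He also obtained the constant $0.382709$ under two numerically tested hypotheses. Costa and Sadhu, and Jiang, have since reached $0.38288$ unconditionally with the help of interval arithmetic. We give a short, self-contained proof of the constant $0.38273$, which implies both of Liu's conclusions. The entropy produced by the coupling is bounded below by an algebraic product. With this product, the remaining two-variable inequality follows from its diagonal case, and that case follows from Rolle's theorem. The numerical work amounts to solving two linear equations and reading off seven signs.
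\end{abstract}

\section{Introduction}

A family $\mathcal F$ of subsets of $[n]:=\{1,\dots,n\}$ is union-closed if it contains the union of any two of its members. We say that the union-closed sets conjecture \emph{holds with constant $c$} if, whenever such a family has a nonempty member, some $i\in[n]$ lies in at least $c|\mathcal F|$ members. Frankl's conjecture is the case $c=1/2$; see \cite{BS15} for its history.

Write $\bar x:=1-x$ and $h(x):=-x\ln x-\bar x\ln\bar x$, with $h(0)=h(1)=0$. All entropies are in nats. Gilmer \cite{Gil22} obtained the first positive constant by comparing the entropy of a uniformly random member of $\mathcal F$ with that of the union of two independent ones. His argument was sharpened to give $\frac{3-\sqrt5}{2}\approx0.38197$ in \cite{AHS24,CL22,Saw22}. In the version of Chase and Lovett \cite{CL22}, the key estimate is
\begin{align}
h(xy)\ge\frac{1+\sqrt5}{4}\,\bigl(xh(y)+yh(x)\bigr),\qquad x,y\in[0,1].
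\label{e_cl}
\end{align}
Boppana \cite{Bop23} gave a short proof of its diagonal case $x=y$.

Sawin \cite{Saw22} improved the constant by also using a dependent pair of samples. Yu \cite{Yu23} and Cambie \cite{Cam22} found the limit of that approach to be $c^*=0.3823455\ldots$. Liu \cite{Liu23} then introduced samples that are i.i.d.\ conditionally on shared randomness. His main theorem \cite[Theorem~6]{Liu23} is that the conjecture holds with some constant strictly larger than $c^*$. The proof is a perturbation and compactness argument. It starts from the inequality of Yu and Cambie and from its extremizer, which was identified by numerical optimization. Liu also derived the explicit constant $c'=0.382709\ldots$, assuming a positive semidefiniteness property and the form of the minimizer in a nine-dimensional problem \cite[Theorem~13]{Liu23}.

The work closest to ours is that of Costa and Sadhu \cite{CS26} and of Jiang \cite{Jia26}. Both papers prove the constant $0.38288525$ unconditionally, and \cite{CS26} also gives a separate proof of $c'$. They reduce Liu's criterion to two pointwise inequalities on $[0,1]^2$ involving an auxiliary function. These inequalities are then established by combining boundary estimates with computer verification on two-dimensional regions.

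{\bf Contribution.} We prove that the conjecture holds with constant $0.38273>c'>c^*$ (Theorem~\ref{thm_main}). This is below the constant of \cite{CS26,Jia26}; our aim is a proof that can be checked by hand. We keep Liu's coupling and the pointwise reduction of \cite{CS26,Jia26} (Section~\ref{sec_coupling}). What is new is the auxiliary function, whose square is a quartic polynomial, and the resulting proofs of the two inequalities. The first comes down to a polynomial identity (Section~\ref{sec_analytic}). The second is reduced to its diagonal by a sum of squares (Section~\ref{sec_reduction}), and the diagonal case is settled by Boppana's method of counting zeros (Section~\ref{sec_numerical}). None of the results quoted above is used in the proof.

\section{Conditionally IID Coupling}\label{sec_coupling}

In this section we reduce the problem to two inequalities between real functions. The coupling is an instance of \cite[Example~5]{Liu23}, and the reduction is that of \cite[Section~3]{CS26} and \cite[Section~3]{Jia26}. We include the proof for completeness. Let
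\begin{align}
K(x,y):=xy\bigl(1+\tfrac34\bar x\bar y\bigr).
\end{align}

\begin{prop}\label{prop_criterion}
Suppose that $g\colon[0,1]\to\mathbb R$ and $\alpha,\beta,\kappa>0$ satisfy, for all $x,y\in[0,1]$,
\begin{align}
h(K(x,y))&\ge\kappa\,g(x)g(y);\label{e_A}\\
h(xy)+\alpha\,g(x)g(y)&\ge\frac\beta2\bigl(xh(y)+yh(x)\bigr).\label{e_B}
\end{align}
Then the union-closed sets conjecture holds with constant $1-(1+\alpha/\kappa)/\beta$.
\end{prop}

\begin{proof}
The case $|\mathcal F|=1$ is trivial, so assume $|\mathcal F|\ge2$. Identify sets with binary vectors, so that union becomes the coordinatewise maximum $\vee$. Let $X^n=(X_1,\dots,X_n)$ be uniform on $\mathcal F$, and put $m:=\min_i\mathbb P[X_i=0]$. We must show that $\beta m\le1+\alpha/\kappa$.

For a prefix $w\in\{0,1\}^{i-1}$ of a member of $\mathcal F$, let $p(w):=\mathbb P[X_i=0\,|\,X^{i-1}=w]$. Then $S_i:=p(X^{i-1})$ satisfies
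\begin{align}
\mathbb E[S_i]\ge m,\qquad \sum_{i=1}^n\mathbb E[h(S_i)]=H(X^n)=\ln|\mathcal F|.
\label{e_chain}
\end{align}
Let $Y^n$ also be uniform on $\mathcal F$, coupled with $X^n$ in any way, and put $T_i:=p(Y^{i-1})$. The vector $X^n\vee Y^n$ takes values in $\mathcal F$. Hence, by the chain rule and since conditioning reduces entropy,
\begin{align}
\ln|\mathcal F|\ge H(X^n\vee Y^n)\ge\sum_{i=1}^nH(X_i\vee Y_i\,|\,X^{i-1},Y^{i-1}).
\label{e_union}
\end{align}
We apply this to two couplings. The law of $S_i$ is the same in both.

First take $X^n$ and $Y^n$ independent. The $i$-th summand in \eqref{e_union} is then $\mathbb E[h(S_iT_i)]$, with $S_i$ and $T_i$ i.i.d. Taking expectations in \eqref{e_B}, summing over $i$ and using \eqref{e_chain}, we get
\begin{align}
\ln|\mathcal F|+\alpha\sum_{i=1}^n\bigl(\mathbb E[g(S_i)]\bigr)^2
\ge\beta\sum_{i=1}^n\mathbb E[S_i]\,\mathbb E[h(S_i)]
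\ge\beta m\ln|\mathcal F|.
\label{e_first}
\end{align}

Next let $U_1,\dots,U_n$ be independent uniform signs. Given $U^n$, generate $X^n$ and $Y^n$ independently by the following rule: after a prefix $w$ of length $i-1$ with $p(w)=s$, the next bit is $0$ with probability $s+\frac{\sqrt3}{2}U_is\bar s$. This number lies in $[0,1]$ and equals $s$ when $s\in\{0,1\}$, so only prefixes of members of $\mathcal F$ occur. The sign $U_i$ is independent of $(X^{i-1},Y^{i-1})$. Averaging over it shows that $X^n$ and $Y^n$ have transition probabilities $p$, so both are uniform on $\mathcal F$, and that
\begin{align*}
\mathbb P[X_i=Y_i=0\,|\,X^{i-1},Y^{i-1}]=K(S_i,T_i).
\end{align*}
Moreover $S_i$ and $T_i$ are i.i.d.\ given $U^n$. Thus \eqref{e_union}, \eqref{e_A} and Jensen's inequality yield
\begin{align}
\ln|\mathcal F|\ge\kappa\sum_{i=1}^n\mathbb E[g(S_i)g(T_i)]
=\kappa\sum_{i=1}^n\mathbb E\Bigl[\bigl(\mathbb E[g(S_i)|U^n]\bigr)^2\Bigr]
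\ge\kappa\sum_{i=1}^n\bigl(\mathbb E[g(S_i)]\bigr)^2.
\label{e_second}
\end{align}
Substitute \eqref{e_second} into \eqref{e_first} and divide by $\ln|\mathcal F|>0$.
\end{proof}

\section{Analytic Proof of the Improved Bound}\label{sec_analytic}

Our main result is the following.

\begin{thm}\label{thm_main}
The union-closed sets conjecture holds with constant $0.38273$. In particular, it holds with a constant strictly larger than both $c^*$ and $c'$.
\end{thm}

We will apply Proposition~\ref{prop_criterion} with
\begin{align}
g(x):=x\sqrt{q(x)},\qquad q(x):=(1-x)(1+ax),\qquad a:=\frac{33}{160}.
\label{e_g}
\end{align}
This section proves \eqref{e_A}, and the next two prove \eqref{e_B}. The value of $a$ comes from the tangent line at $r=1/3$ in \eqref{e_tangent} below.

\begin{lem}\label{lem_A}
Inequality \eqref{e_A} holds with $\kappa=\frac{160}{27}\ln2$.
\end{lem}

\begin{proof}
We use the standard bound $h(t)\ge4(\ln2)\,t\bar t$. It holds because each term of
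\begin{align*}
\frac{h(t)}{t\bar t}=\sum_{k\ge0}\frac{t^k+\bar t^{\,k}}{k+1},\qquad 0<t<1,
\end{align*}
is smallest at $t=1/2$. So it suffices to show that $4K(1-K)\ge\frac{160}{27}g(x)g(y)$, where $K=K(x,y)$.

Let $r:=\sqrt{\bar x\bar y}\in[0,1]$. Since $\bar x+\bar y\ge2r$, we have
\begin{align}
xy\le(1-r)^2,\qquad
160^2(1+ax)(1+ay)=(193-33\bar x)(193-33\bar y)\le(193-33r)^2.
\label{e_amgm}
\end{align}
The first inequality gives
\begin{align*}
1-K\ge1-(1-r)^2\bigl(1+\tfrac34r^2\bigr)=\tfrac r4\,(8-7r+6r^2-3r^3).
\end{align*}
Expanding both sides verifies the identity
\begin{align}
27(4+3r^2)(8-7r+6r^2-3r^3)=4(193-33r)+(3r-1)^2(92-72r+36r^2-27r^3),
\label{e_tangent}
\end{align}
whose last factor is positive on $[0,1]$. Since $4K=xy(4+3r^2)$, we conclude that
\begin{align*}
4K(1-K)\ge\frac{xy\,r\,(193-33r)}{27}\ge\frac{160}{27}\,g(x)g(y),
\end{align*}
where the last step is the second inequality in \eqref{e_amgm}.
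\end{proof}

\section{Reduction to One Variable}\label{sec_reduction}

Chase and Lovett \cite{CL22} reduce \eqref{e_cl} to its diagonal by working with $h(x)/x$. We show that such a reduction has enough slack to absorb the product term in \eqref{e_B}.

\begin{lem}\label{lem_diag}
Let $0\le\alpha\le\frac12$. If $h(x^2)+\alpha g(x)^2\ge\beta xh(x)$ for all $x\in[0,1]$, then \eqref{e_B} holds.
\end{lem}

\begin{proof}
Both sides of \eqref{e_B} vanish when $xy=0$, and the case $x=y$ is the hypothesis. So let $x\ne y$ and $z:=xy\in(0,1)$. Expanding $\ln(1-x)$ gives
\begin{align*}
G(x):=\frac{h(x)}{x}=1-\ln x-\sum_{k\ge1}\frac{x^k}{k(k+1)},\qquad 0<x\le1.
\end{align*}
By the AM--GM inequality, $\frac{x^k-y^k}{x-y}=\sum_{j=0}^{k-1}x^jy^{k-1-j}\ge kz^{(k-1)/2}$. Hence
\begin{align}
2G(xy)-G(x^2)-G(y^2)=\sum_{k\ge1}\frac{(x^k-y^k)^2}{k(k+1)}
\ge(x-y)^2\sum_{k\ge1}\frac{k}{k+1}z^{k-1}
\ge\frac{(x-y)^2}{2}\cdot\frac{1+z/3}{1-z},
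\label{e_squares}
\end{align}
where the last step uses $\frac k{k+1}\ge\frac23$ for $k\ge2$.

On the other hand, $q(x)=\bar a(1-x)+a(1-x^2)$. Together with $x+y\le1+z$, this gives
\begin{align*}
q(x)+q(y)-q(z)&=\bar a\,\bar x\bar y+a(1-x^2)(1-y^2)\ge0;\\
|q(x)-q(y)|&=|x-y|\bigl(\bar a+a(x+y)\bigr)\le|x-y|(1+az).
\end{align*}
Therefore
\begin{align}
\bigl(\sqrt{q(x)}-\sqrt{q(y)}\bigr)^2\le\frac{(q(x)-q(y))^2}{q(z)}\le(x-y)^2\,\frac{1+az}{1-z}.
\label{e_sqrt}
\end{align}
As $\alpha\le\frac12$ and $a\le\frac13$, the left side of \eqref{e_squares} is at least $\alpha$ times the left side of \eqref{e_sqrt}. Rearranging, and then using the hypothesis at $x$ and at $y$, we obtain
\begin{align*}
2G(xy)+2\alpha\sqrt{q(x)q(y)}\ge\bigl(G(x^2)+\alpha q(x)\bigr)+\bigl(G(y^2)+\alpha q(y)\bigr)\ge\beta\bigl(G(x)+G(y)\bigr).
\end{align*}
Multiplying by $xy/2$ gives \eqref{e_B}.
\end{proof}

\section{Evaluation of the Constant}\label{sec_numerical}

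It remains to choose $\alpha$ and $\beta$ so that
\begin{align*}
F(x):=h(x^2)+\alpha g(x)^2-\beta xh(x)
\end{align*}
is nonnegative on $[0,1]$. Following Boppana \cite{Bop23}, we arrange a double zero and show that there is no room for further zeros.

\subsection{Choice of Parameters}

Define $\alpha$ and $\beta$ by the two linear equations $F(0.7)=F'(0.7)=0$. Written out, these are
\begin{align*}
0.7\,h(0.7)\,\beta-0.168223125\,\alpha&=h(0.49);\\
\bigl(h(0.7)+0.7\ln\tfrac37\bigr)\beta+0.0497875\,\alpha&=1.4\ln\tfrac{51}{49},
\end{align*}
where the coefficients of $\alpha$ are exact. To eight decimal places,
\begin{align*}
0.7\,h(0.7)&\approx0.42760501,& h(0.49)&\approx0.69294717,\\
h(0.7)+0.7\ln\tfrac37&\approx0.01775580,& 1.4\ln\tfrac{51}{49}&\approx0.05600747.
\end{align*}
The determinant is about $0.0243$, and Cramer's rule gives $\alpha\approx0.479696$ and $\beta\approx1.809247$, each with error below $10^{-6}$. We only need
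\begin{align}
0.4796<\alpha<0.4797,\qquad 1.80924<\beta<1.80925.
\label{e_values}
\end{align}

\subsection{Counting Zeros}

\begin{lem}\label{lem_zeros}
For these $\alpha$ and $\beta$, we have $F\ge0$ on $[0,1]$.
\end{lem}

\begin{proof}
On $(0,1)$ we have $h''(x)=-1/(x\bar x)$, from which
\begin{align*}
\bigl(h(x^2)\bigr)'''=-\frac{4(1+x^2)}{x(1-x^2)^2},\qquad
\bigl(xh(x)\bigr)'''=-\frac{2-x}{x(1-x)^2}.
\end{align*}
Also $(g^2)'''=-6(\bar a+4ax)$. Thus $F'''(x)=N(x)/\bigl(x(1-x^2)^2\bigr)$, where
\begin{align*}
N(x):=\beta(2-x)(1+x)^2-4(1+x^2)-6\alpha x(\bar a+4ax)(1-x^2)^2.
\end{align*}
Substitute $x=t/(1+t)$, which maps $t\in(0,\infty)$ bijectively onto $x\in(0,1)$. Then
\begin{align*}
(1+t)^6N(x)={}&\beta\,(2+15t+45t^2+69t^3+57t^4+24t^5+4t^6)\\
&-4\,(1+6t+16t^2+24t^3+21t^4+10t^5+2t^6)\\
&-\tfrac{3\alpha}{80}\,(127t+767t^2+1544t^3+1036t^4).
\end{align*}
By \eqref{e_values}, the coefficients of $1,t,\dots,t^6$ are, to within $0.1$,
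\begin{align*}
-0.4,\quad 0.9,\quad 3.6,\quad 1.1,\quad 0.5,\quad 3.4,\quad -0.8.
\end{align*}
There are two sign changes. By Descartes' rule of signs, $F'''$ has at most two zeros in $(0,1)$.

The function $F$ is continuous on $[0,1]$ and continuously differentiable on $[0,1)$. It vanishes at $0$, $0.7$ and $1$, and $F'$ vanishes at $0$ and $0.7$. Suppose $F$ had a fourth zero in $[0,1]$. Rolle's theorem would give three more zeros of $F'$, making five in $[0,1)$. Then $F''$ would have four zeros in $(0,1)$ and $F'''$ would have three, which is impossible.

So $F$ has constant sign on each of $(0,0.7)$ and $(0.7,1)$. As $x\to0$ or $x\to1$, we have $h(x^2)/(xh(x))\to2$ and $g(x)^2/(xh(x))\to0$. Hence $F(x)/(xh(x))\to2-\beta>0$ at both ends, and both signs are positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Lemma~\ref{lem_A} gives \eqref{e_A} with $\kappa=\frac{160}{27}\ln2>4.1075$. Since $\alpha<\frac12$, Lemmas~\ref{lem_diag} and~\ref{lem_zeros} give \eqref{e_B}. By Proposition~\ref{prop_criterion} and \eqref{e_values}, the conjecture holds with constant
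\[
1-\frac{1+\alpha/\kappa}{\beta}>1-\frac{1+0.4797/4.1075}{1.80924}>0.38273.\qedhere
\]
\end{proof}

\end{document}
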